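\documentclass[onecolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}

\begin{document}

\title{Stochastic wavefunction of the Universe from third quantization with a slow-roll potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the third-quantized Wheeler-DeWitt equation for a closed Friedmann-Robertson-Walker universe with $n$ scalar fields and a general analytic slow-roll potential. Massive fields are included, and the variables need not separate. For $n\ge2$ and a potential small in Planck units, we prove that the $in$-vacuum becomes the classical random field $\xi(z_+)\Psi_++\xi(z_-)\Psi_-$ in a bounded part of the classically allowed region. Here $\Psi_\pm$ are the two branches of the Hartle-Hawking wavefunction, $z_\pm$ are the complex field values at the south poles of the corresponding no-boundary solutions, and $\xi$ is a Gaussian analytic function whose law is the same for all potentials. Thus the Hartle-Hawking exponent found earlier for a constant potential is generic. The proportionality of the r.m.s. value to the Hartle-Hawking wavefunction is not: it fails by an explicit amount when the fields roll. Near the minimum of a massive potential the density matrix, which is mixed for massless fields, tends to the pure Hartle-Hawking state.
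\end{abstract}

\maketitle

\section{Introduction}

In canonical quantum gravity the wavefunction of the Universe, $\Psi$, obeys the Wheeler-DeWitt (WdW) equation \cite{dewitt}. A further principle is needed to select a solution, and the best known candidates are the no-boundary \cite{hh} and tunneling \cite{vil} proposals.

Third quantization offers an alternative \cite{rub,hm,fkps}. In minisuperspace the WdW equation is a Klein-Gordon equation in which the logarithm of the scale factor $a$ serves as time. Its mass term vanishes as $a\to0$, so an operator valued $\hat\Psi$ has a preferred $in$-vacuum. In a closed universe the fluctuations of this vacuum grow under the potential barrier, and the number of created universes contains the Hartle-Hawking exponential \cite{rub}.

Ivanov and Chernov \cite{ic} studied a $\Lambda$ term with $n\ge2$ massless fields. They argued that the amplified $\hat\Psi$ is a classical random field, as test fields are during inflation \cite{star,pol}, and found its r.m.s. value to be proportional to the Hartle-Hawking wavefunction. They asked whether this is a coincidence, and left open the cases of massive fields and of $n=1$. Related work treats massless fields \cite{kim} or a constant potential \cite{camp}, or freezes a slowly varying potential at a constant value \cite{rp}. The variables then separate. The complex no-boundary solutions for non-constant potentials are well studied \cite{lyons,hhh,jan,mald}, but these papers take the WKB form of $\Psi$ as an input and do not involve the $in$-vacuum. We know of no derivation of the statistics of $\hat\Psi$ for a general slow-roll potential.

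In this paper we give one, with bounds on all errors. The result is that all correlation functions of $\hat\Psi$, in any operator ordering, approach those of
\begin{equation}
\Psi_{qc}=\xi(z_+)\Psi_++\xi(z_-)\Psi_- .
\label{main}
\end{equation}
The sum $\Psi_++\Psi_-$ is the semiclassical Hartle-Hawking wavefunction, and $z_\pm$ are the field values at the south poles of its two saddles. The function $\xi$ is a circular complex Gaussian field, analytic for $|\im z|<\pi/4$, with
\begin{equation}
\langle\xi(z)\overline{\xi(z')}\rangle=K(z-\bar z'),\qquad
K(z)=\frac{\pi}{4(2\pi)^n}\int\frac{e^{ik\cdot z}\,d^nk}{\sinh(\pi|k|/2)} .
\label{K}
\end{equation}
For a constant potential $z_+=z_-$ is real, and we recover \cite{ic}. In general $z_\pm$ are complex and the two branches acquire different random amplitudes. The exponent of Hartle and Hawking survives, while the nodes of their wavefunction are filled in. The slow-roll parameters are held fixed in the semiclassical limit, so the variation of the potential changes $\Psi$ by exponentially large factors.

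The paper is organised as follows. Section \ref{basic} defines the model and constructs the no-boundary solutions. Section \ref{wdw} derives the asymptotic form of the modes, equation (\ref{modes}), and Section \ref{trans} deduces (\ref{main}) from it. The r.m.s. value and the density matrix are treated in Section \ref{wave}. Section \ref{conc} discusses the results and their limits. We use the Planck units and the factor ordering of \cite{ic}.

\section{Basic definitions and equations}
\label{basic}

\subsection{The model}

For fields $\vp=(\vp_1,\dots,\vp_n)$ with potential $V$ the WdW equation is
$(\partial_{\ln a}^2-\Delta+Va^6-a^4)\hat\Psi=0$. The model of \cite{ic} has $V=\Lambda/3$. Choose a point $\vp_*$ with $h\equiv V(\vp_*)>0$, move it to the origin, and put $v=V/h$ and $q=ha^2\equiv e^{2t}$. Then
\begin{equation}
h^2\Box\hat\Psi=W\hat\Psi,\qquad \Box=\partial_t^2-\Delta,\qquad W=q^2-v(\vp)q^3 .
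\label{eq}
\end{equation}
We assume that $v$ is real for real $\vp$, is holomorphic for $|\im\vp|<1$, and satisfies there
\begin{equation}
|v(\vp)-1|\le\ep\,e^{|\re\vp|} .
\label{H}
\end{equation}
This is a slow-roll condition at $\vp_*$ together with a bound on growth. For $V=m^2\vp\cdot\vp$ and $|\vp_*|\ge1$ it holds with $\ep=4/|\vp_*|$. For $V=\Lambda/3+m^2\vp\cdot\vp$ and $\vp_*=0$ it holds with $\ep=3m^2/\Lambda$. No symmetry of $V$ is required.

Fix any $1<q_0<q_1$. We study $\hat\Psi$ at real points $x=(q,\vp)$ of the region
\[
{\cal R}:\qquad q_0\le q\le q_1,\quad|\vp|\le1 .
\]
We take $\ep\le\ep_0$, where $\ep_0>0$ is small enough in terms of $n,q_0,q_1$ but does not depend on $h$, and we let $h\to0$. Positive constants $C,c,p$, and those implied by $O(\cdot)$, depend only on $n,q_0,q_1$ and may change from line to line.

The $in$-vacuum is annihilated by the canonical operators $\hat a_k,\hat b_k$ in
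\begin{equation}
\hat\Psi=\int_{\omega\le\omega_L}\frac{d^nk}{\sqrt{2(2\pi)^n\omega}}
\left(U_k\hat a_k+\bar U_k\hat b_k^\dagger\right),\qquad\omega=|k| .
\label{field}
\end{equation}
Here $U_k$ solves (\ref{eq}) and approaches $e^{-i\omega t+ik\cdot\vp}$ as $t\to-\infty$ within past light cones. As in \cite{star,ic}, the coarse graining removes the usual ultraviolet divergence. Any $\omega_L$ between $h^{-1/2}$ and a fixed power of $1/h$ gives the same result.

\subsection{No-boundary solutions}

A WKB solution $Ae^{S/h}$ of (\ref{eq}) requires
\begin{equation}
(S,S)=W,\qquad 2(S,A)+A\Box S=0,\qquad\text{where}\quad(f,g)=f_tg_t-\nabla f\cdot\nabla g .
\label{HJ}
\end{equation}
In the gauge of \cite{hl}, the characteristics issuing from a regular south pole obey
\begin{equation}
q''=-2v-4q\,\vp'\cdot\vp',\qquad(q^2\vp')'=\tfrac12q\nabla v,\qquad
q(0)=0,\quad q'(0)=2,\quad\vp(0)=z .
\label{ode}
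\end{equation}
Primes in this subsection refer to a complex parameter $\sigma$. With $P=qq'/2$ and $\Pi=-q^2\vp'$, these are the Hamilton equations of $\frac12[(P^2-\Pi\cdot\Pi)/q^2-1+vq]$ on its zero level. Since $P$ and $\Pi$ vanish at $\sigma=0$, the action $S$ below satisfies $dS=P\,dt+\Pi\cdot d\vp$. Hence (\ref{HJ}) is solved by
\begin{equation}
S=\int_0^\sigma(1-vq)\,d\sigma,\qquad A=(qJ/2)^{-1/2},\qquad
J=\det\frac{\partial(q,\vp)}{\partial(\sigma,z)} .
\label{SA}
\end{equation}
Indeed, the second equation in (\ref{HJ}) says that $A^2qJ$ does not depend on $\sigma$. It is therefore also solved by $Ae^{ik\cdot z}$.

To construct the solutions put $q=\sigma g$ and $\vp=z+\int_0^\sigma\psi\,d\sigma$. Then (\ref{ode}) becomes
\[
g(\sigma)=2-\sigma\int_0^1(1-\theta)\,[2v+4q\,\psi\cdot\psi](\theta\sigma)\,d\theta,\qquad
\psi(\sigma)=\frac1{2g(\sigma)^2}\int_0^1\theta\,[g\nabla v](\theta\sigma)\,d\theta .
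\]
Let $|\im z|<3/4$, and let $\sigma$ range over the convex set $\re\sigma<3/2$, $|\sigma|e^{|\re z|}<M$, with $M$ large in terms of $q_1$. There $|2-\sigma|>1/2$. By (\ref{H}) and Cauchy's estimates, $v-1$ and its derivatives are $O(\ep e^{|\re z|})$ near $z$. For small $\ep$ the right-hand sides thus define a contraction near $(g,\psi)=(2-\sigma,0)$ in the norm $\sup|g|+e^{-|\re z|}\sup|\psi|$. Its fixed point is holomorphic in $(\sigma,z)$. With $\eta=\ep|\sigma|e^{|\re z|}$, it satisfies
\begin{equation}
q=\sigma\,(2-\sigma+O(\eta)),\qquad\vp=z+O(\eta),\qquad
S=\tfrac13[1-(1-\sigma)^3]+O(\eta|\sigma|) .
\label{cl}
\end{equation}
Such estimates may be differentiated on slightly smaller domains, and we do so without comment. In particular, $(\sigma,\vp)$ can replace $(\sigma,z)$ as parameters.

For $q\le0.98$ we use the root $\sigma\approx1-\sqrt{1-q}$. In the past light cone of $\cal R$ we have $e^{|\re\vp|}=O(q^{-1/2})$, so $\eta=O(\ep q^{1/2})$ and
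\begin{equation}
S=S_0(q)+O(\ep q^{3/2}),\qquad z=\vp+O(\ep q^{1/2}),\qquad A=q^{-1/2}(1+O(q^{1/2})),
\label{small}
\end{equation}
where $S_0(q)=\frac13[1-(1-q)^{3/2}]$. On $\cal R$ there are two complex conjugate roots, $1-\sigma_\pm\approx\pm i\sqrt{q-1}$. They define $z_\pm$, $S_\pm$ and
\begin{equation}
\Psi_\pm=(h/\pi)^{1/2}A_\pm e^{S_\pm/h},\qquad\Psi_-=\bar\Psi_+,\qquad z_-=\bar z_+ ,
\label{branches}
\end{equation}
where we take the principal square root in (\ref{SA}).

\section{An asymptotic solution of the WdW equation with a potential}
\label{wdw}

We shall match approximate solutions in three regions: 1) small $q$, 2) the barrier, and 3) the turning point together with the allowed region. Matching alone is not a proof, because the potential mixes frequencies and errors could grow faster than the solution. We therefore begin with a bound at small $q$ and an estimate for the propagation of errors.

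\subsection{The modes at small scale factors}

The modes are given by the series
\begin{equation}
U_k=e^{-i\omega t}\sum_{j,l\ge0}\Big(\frac qh\Big)^{2(j+l)}q^l\,u_{jl}(\vp),\qquad
(\zeta^2-\Delta)u_{jl}=u_{j-1,l}-v\,u_{j,l-1},\qquad\zeta=4j+6l-i\omega .
\label{series}
\end{equation}
Here $u_{00}=e^{ik\cdot\vp}$, and terms with a negative index vanish. The kernel of $(\zeta^2-\Delta)^{-1}$ decays exponentially at the rate $\re\zeta>l$. Convolution with it defines $u_{jl}$ as a holomorphic function in $|\im\vp|<1$ growing at most like $e^{l|\re\vp|}$.

Fix $\im\vp$ and a real point $\vp_0$. Let $\|u\|_l$ be the $L^2$ norm of $e^{-\Phi}u$ over $\re\vp$, where $\Phi=l|\re\vp|+|\re\vp-\vp_0|$. Multiply the equation $(\zeta^2-\Delta)u=F$ by $\bar\zeta\bar ue^{-2\Phi}$, integrate, and take the real part. This gives
\[
(\re\zeta-l-1)\left(|\zeta|^2\|u\|_l^2+\|\nabla u\|_l^2\right)\le|\zeta|\,\|F\|_l\|u\|_l .
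\]
For $r=j+l\ge1$ we have $l+1\le\frac12\re\zeta$ and $\re\zeta\ge4r$. Since $|v|\le2e^{|\re\vp|}$, it follows that
\[
\|u_{jl}\|_l\le\frac{\|u_{j-1,l}\|_l+2\|u_{j,l-1}\|_{l-1}}{2r\max(4r,\omega)} .
\]
On the ball $|\re\vp-\vp_0|\le1$, the $L^2$ norms of the terms of (\ref{series}) with $j+l=r$ therefore add up to at most
\[
Ce^{\omega|\im\vp|}\prod_{i=1}^r\frac{|q|^2\,(1+2|q|e^{|\vp_0|+1})}{2h^2\,i\max(4i,\omega)} .
\]
Hence $e^{i\omega t}U_k$ is entire in $q$ and holomorphic in $\vp$. Now apply Cauchy's estimates on complex balls of radius $1/(4+4\omega)$. For $qe^{|\re\vp|}\le1/6$ and $|\im\vp|\le1/4$ we obtain
\begin{equation}
|U_k|+|\partial_tU_k|+|\nabla U_k|\le
C\Big(1+\omega+\frac qh\Big)^p\exp\Big(\omega|\im\vp|+\frac{q^2}{h^2\max(4,\omega)}\Big).
\label{early}
\end{equation}
The terms with $l=0$ sum to
\begin{equation}
U_k^{(0)}=\gamma_kI_{-i\omega/2}\Big(\frac q{2h}\Big)e^{ik\cdot\vp},\qquad
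\gamma_k=(4h)^{-i\omega/2}\,\Gamma\Big(1-\frac{i\omega}2\Big),\qquad
|\gamma_k|^2=\frac{\pi\omega/2}{\sinh(\pi\omega/2)} .
\label{bessel}
\end{equation}
The difference $U_k-U_k^{(0)}$ obeys (\ref{early}) with an extra factor $qe^{|\re\vp|}$.

\subsection{A change of variables}

We now remove the field dependence from the leading part of (\ref{eq}), using the cubic normal form of \cite{cfu,ludwig}.

By (\ref{cl}), $q(\sigma,\vp)$ has one critical point in $\sigma$, at $\sigma=1+O(\ep)$. Let $q_c(\vp)$ be the critical value. We can write $q=q_c(\vp)-w^2$, where $w=1-\sigma+O(\ep)$ is a holomorphic coordinate on the rectangle $|\re w|<0.4$, $|\im w|<2\sqrt{q_1}$. At fixed $\vp$ we have $dS=-Pw\,dw/q$. The odd part of $S$ in $w$ is therefore $-\frac13w^3E(w^2,\vp)$, with $E=1+O(\ep)$ holomorphic. Put $s=wE^{1/3}$ and call the even part $\rho+\frac13$. Then
\begin{equation}
S=\rho+\tfrac13(1-s^3),\qquad\kappa\equiv e^{2\tau}\equiv1-s^2 .
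\label{fold}
\end{equation}
Both $\rho$ and $\tau$ are even in $w$, so they are holomorphic functions of $(t,\vp)$ across the caustic $q=q_c$. They are real at real points, with $\rho=O(\ep)$ and $\tau=t+O(\ep)$. The two branches of $S$ correspond to the two signs of $s$. Also $J=2s(1+O(\ep))$, so
\begin{equation}
\alpha=(\kappa s)^{1/2}Ae^{ik\cdot z}\equiv\alpha_e(\tau,\vp)+s\,\alpha_o(\tau,\vp)
\label{alpha}
\end{equation}
is holomorphic in $(s,\vp)$, and $\alpha_e,\alpha_o$ are holomorphic in $(\tau,\vp)$.

Let $t=T_1(\tau,\vp)$ be the inverse of this change of time. We extend it to all earlier times by $t=T\equiv\tau+\chi(\tau)(T_1-\tau)$, where $\chi$ is smooth, equals $0$ for $\kappa\le0.9$, and equals $1$ for $\kappa\ge0.95$. For $\kappa\le0.95$ we define $\rho=S-S_0(\kappa)$, which joins smoothly to (\ref{fold}). By (\ref{small}), $\rho$ and its derivatives are $O(\ep\kappa^{3/2})$ on the cone
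\[
\tau\le\tau_1,\qquad|\re\vp|\le3+\tau_1-\tau,\qquad|\im\vp|\le1/4,\qquad\text{where}\quad e^{2\tau_1}=2q_1 .
\]
We keep $\tau$ real. For complex $\vp$ the time $T$ is complex, which is permitted because $U_k$ is holomorphic in $t$. In $\Box$ and $(\cdot,\cdot)$ we replace $\partial_t$ by $T_\tau^{-1}\partial_\tau$ and $\nabla$ by $\nabla-T_\tau^{-1}\nabla T\,\partial_\tau$.

Put $Q=\kappa^2-\kappa^3$, $N=(\tau,\tau)=1+O(\ep)$ and $\beta=(\rho,\tau)/N$. The equation $(S,S)=W$ reads
\[
(\rho,\rho)+2\kappa s\beta N+QN=W .
\]
For $\kappa\ge0.95$ it holds with both signs of $s$, so $\beta=0$ there. Thus $\Psi=e^{\rho/h}f$ turns (\ref{eq}) into ${\cal L}f=0$, where
\begin{align}
{\cal L}f&\equiv(h^2N)^{-1}e^{-\rho/h}(h^2\Box-W)e^{\rho/h}f\nonumber\\
&=f_{\tau\tau}-(1+c_1)\Delta f+\frac{2\beta}hf_\tau-\frac{Q+2\beta\sqrt Q}{h^2}f
-(c_2\cdot\nabla+c_3)f_\tau-\frac1h(c_4\cdot\nabla+c_5)f .
\label{L}
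\end{align}
The functions $\beta,c_1,\dots,c_5$ do not depend on $h$. They and their derivatives are $O(\ep\kappa^{3/2})$, and $c_1,c_2,c_3$ vanish for $\kappa\le0.9$.

\subsection{Propagation of errors}

Choose a smooth positive function $\mu(y)$ equal to $|y|^{1/2}$ for $|y|\ge1$, and set
\[
\hat\lambda=h^{1/3}\mu\big((1-\kappa)h^{-2/3}\big),\qquad\lambda=\kappa\hat\lambda,\qquad
\tl=\lambda+\beta,\qquad\ell=\lambda_\tau/\lambda .
\]
Then $|\beta|\le\lambda/2$, $\hat\lambda\ge ch^{1/3}$, $\ell=O(\hat\lambda^{-2})$ and $\ell_\tau=O(\hat\lambda^{-4})$. Outside the layer $|1-\kappa|\le2h^{2/3}$ we have $\lambda=|Q|^{1/2}$.

Let $f$ be smooth in $\tau$ and holomorphic in $\vp$, and let $\kappa\ge h$. Define ${\bf F}=(X,Y,Z)$ by
\[
X=\lambda^{1/2}f,\qquad Y=(hX_\tau+\beta X)/\tl,\qquad Z=h\nabla X/\lambda .
\]
With $\Theta=(Q+2\beta\sqrt Q+\beta^2)/\tl$, substitution in (\ref{L}) gives
\begin{align}
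X_\tau&=(\tl Y-\beta X)/h,\nonumber\\
Y_\tau&=(\Theta X-\beta Y)/h+\nabla\cdot Z+R_Y+h\lambda^{1/2}\tl^{-1}{\cal L}f,\label{sys}\\
Z_\tau&=-(\beta/h+\ell)Z+\nabla Y+R_Z,\nonumber
\end{align}
where
\begin{align*}
R_Y={}&\Big[(1+c_1)\frac\lambda\tl-1\Big]\nabla\cdot Z+\Big(\ell-\frac{\tl_\tau}\tl\Big)Y
+\frac1\tl(c_2\cdot\nabla+c_3)\Big(\tl Y-\beta X-\frac{h\ell}2X\Big)\\
&+\frac1\tl(c_4\cdot\nabla+c_5+\beta_\tau)X-\frac h\tl\Big(\frac{\ell^2}4-\frac{\ell_\tau}2\Big)X,\\
R_Z={}&\big[\beta\nabla Y+(Y-X)\nabla\beta\big]/\lambda .
\end{align*}
The last coefficient in $R_Y$ is $O(h\kappa^{-1}\hat\lambda^{-5})$, and its integral over $\tau$ is $O(1)$ for $\kappa\ge h$. All other coefficients in $R_Y$ and $R_Z$, and their gradients, are bounded in total by $b(\tau)=C\ep\kappa^{1/2}/\hat\lambda$. Note that $B(\tau)\equiv\int_\tau^{\tau_1}b\,d\tau=O(\ep)$, so we may assume $B\le1/200$.

Consider the contribution to $\re({\bf F}^\dagger{\bf F}_\tau)$ of the undifferentiated terms in $X,Y,Z$ displayed in (\ref{sys}). Before the layer $\Theta=\tl$, and this contribution is
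\[
\frac\lambda h(|X|^2+|Y|^2)-\frac{\re\tl}h|X-Y|^2-\Big(\frac{\re\beta}h+\ell\Big)|Z|^2\le\frac\lambda h|{\bf F}|^2 ,
\]
because $-\ell\le\kappa/(1-\kappa)\le\lambda/2h$. In the layer, which lasts a time $O(h^{2/3})$, it is $O(h^{-2/3})|{\bf F}|^2$. After the layer $\beta=0$, $\Theta=-\lambda$ and $\ell>0$, so it is not positive.

For the terms with gradients we use Garabedian's method \cite{gar}. Write the matrix multiplying $\partial{\bf F}/\partial\vp_j$ in $R_Y,R_Z$ as $H_1^j+iH_2^j$, with $H_1^j,H_2^j$ Hermitian. The Cauchy-Riemann equations give
\[
(H_1^j+iH_2^j)\frac{\partial{\bf F}}{\partial\vp_j}=
H_1^j\frac{\partial{\bf F}}{\partial\re\vp_j}+H_2^j\frac{\partial{\bf F}}{\partial\im\vp_j}.
\]
So (\ref{sys}) is a symmetric hyperbolic system in $2n$ real space variables. Its speeds are at most $1+b$ along $\re\vp$ and $b$ along $\im\vp$. Integrate $|{\bf F}|^2$ over the shrinking domain
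\[
D_\tau:\qquad|\re\vp|\le2+\tau_1-\tau+B(\tau),\qquad|\im\vp|\le\tfrac1{200}+B(\tau) .
\]
The boundary terms are not positive, and integration by parts leaves a term $O(b)|{\bf F}|^2$.

Let $S_*=S_0(\min(\kappa,1))$. Since $h\ell=O(\lambda)$, the norm
\[
\|f\|_\tau=h^{-1/2}e^{-S_*/h}\left\|\lambda^{1/2}|f|+h\lambda^{-1/2}(|f_\tau|+|\nabla f|)\right\|_{L^2(D_\tau)}
\]
is equivalent to $h^{-1/2}e^{-S_*/h}\|{\bf F}\|_{L^2(D_\tau)}$, uniformly in $h$. Gronwall's inequality now gives, for $\frac12\ln h\le\tau_0\le\tau\le\tau_1$,
\begin{equation}
\|f\|_\tau\le C\|f\|_{\tau_0}+C\int_{\tau_0}^\tau(h/\lambda)^{1/2}e^{-S_*/h}\,\|{\cal L}f\|_{L^2(D_{\tau'})}\,d\tau' .
\label{stab}
\end{equation}
On $\cal R$ we have $\re S_\pm=\rho+\frac13$, and $\lambda$ and $|A_\pm|$ are of order one. The mean value inequality for holomorphic functions therefore yields
\begin{equation}
|e^{\rho/h}f|\le C|\Psi_+|\,\|f\|_\tau\qquad\text{on }{\cal R}.
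\label{point}
\end{equation}

\subsection{Matching}

We apply (\ref{stab}) to $e^{-\rho/h}U_k-f_i$, where $f_i$ is an approximate solution in region $i$. Bounds on norms and integrands in this subsection omit a common factor $CLe^{C\omega}$. Here $L=|\ln h|^{n/2}$ accounts for the volume of $D_\tau$.

In region 1), $h\le\kappa\le h^{4/5}$, we have $\tau=t$ and take $f_1=e^{-\rho/h}U_k^{(0)}$. By the remark after (\ref{bessel}), the error at $\kappa=h$ is at most $h^{1/2}$. The residual is ${\cal L}f_1=vq^3h^{-2}f_1$, with $v=O(\kappa^{-1/2})$. Termwise comparison of the series shows that
\[
|\gamma_kI_{-i\omega/2}(q/2h)|\le I_0(q/2h)\le C(h/q)^{1/2}e^{q/2h} .
\]
Moreover $(S-q/2)/h=O(h^{1/5})$ by (\ref{small}). The integrand in (\ref{stab}) is thus at most $\kappa^{3/2}/h$, and its integral at most $h^{1/5}$.

In region 2), $h^{4/5}\le\kappa\le0.97$, we take
\[
f_2=\gamma_k(h/\pi)^{1/2}Ae^{ik\cdot z}e^{S_0(\kappa)/h}.
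\]
Laplace's method applied to Schl\"afli's integral,
\[
\pi I_\nu(y)=\int_0^\pi e^{y\cos\theta}\cos\nu\theta\,d\theta-\sin\nu\pi\int_0^\infty e^{-y\cosh\theta-\nu\theta}d\theta ,
\]
shows that $I_{-i\omega/2}(y)$ and its derivative both equal $(2\pi y)^{-1/2}e^y[1+O(e^{C\omega}/y)]$ for large $y$. Together with (\ref{small}), this bounds $\|f_1-f_2\|_\tau$ by $h^{1/5}$ at $\kappa=h^{4/5}$. By (\ref{HJ}), ${\cal L}f_2$ is $f_2$ with $Ae^{ik\cdot z}$ replaced by $N^{-1}\Box(Ae^{ik\cdot z})$. The integrand in (\ref{stab}) is at most $h/\kappa$, and its integral is again at most $h^{1/5}$.

In region 3), $0.97\le\kappa\le2q_1$, we use the Airy approximation at a simple turning point (\cite{olver}, Chapter 11). It provides a solution of the ordinary equation $h^2u_{\tau\tau}=Qu$ such that $\lambda|u|+h|u_\tau|\le C(h\lambda)^{1/2}e^{S_*/h}$ throughout the region, and
\begin{equation}
(u,\,hu_\tau)=(h/\pi)^{1/2}\sum_s(\kappa s)^{-1/2}e^{(1-s^3)/3h}\,\big[(1,\,\kappa s)+O(h)\big]
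\label{airy}
\end{equation}
for $\kappa$ bounded away from $1$. The sum consists of $s=\sqrt{1-\kappa}$ for $\kappa<1$, and of $s=\pm i\sqrt{\kappa-1}$ for $\kappa>1$. Following \cite{ludwig}, we take
\[
f_3=\gamma_k\left(\alpha_eu+\alpha_o\,hu_\tau/\kappa\right).
\]
By (\ref{alpha}) and (\ref{airy}), $\|f_2-f_3\|_\tau$ is at most $h$ at $\kappa=0.97$. Since $\beta=0$ here, any solution $u$ of the ordinary equation gives
\[
{\cal L}f_3=h^{-1}(R_1u+R_2hu_\tau)+R_3u+R_4hu_\tau ,
\]
where the $R_i/\gamma_k$ are smooth, of size $O(e^{C\omega})$, and independent of $h$ and $u$. If $u$ is either WKB solution, $e^{\rho/h}f_3$ is a WKB wave whose phase and leading amplitude satisfy (\ref{HJ}). Hence $R_1+\kappa sR_2=0$ for both signs of $s$, and $R_1=R_2=0$. The integrand in (\ref{stab}) is at most $h/\lambda$, and its integral at most $h$.

Adding these errors and using (\ref{point}) and (\ref{airy}), we find on $\cal R$
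\begin{equation}
d_k\equiv\frac1{|\Psi_+|}\Big|U_k-\gamma_k\sum_\pm e^{ik\cdot z_\pm}\Psi_\pm\Big|\le CLh^{1/5}e^{C\omega}.
\label{low}
\end{equation}

\subsection{Higher frequencies}

To sum over the modes we need decay in $\omega$. It arises because a mode of high frequency starts to grow late. Fix $\delta>0$, independently of $\ep$, so small that (\ref{early}) applies and $\re S\ge0.4q$ on the part $q\le\delta/5$ of the cone.

For $\omega\le\delta/h$, start (\ref{stab}) at $q=h\max(1,\omega/5)$ with $f=e^{-\rho/h}U_k$. By (\ref{early}), the initial norm is at most
\[
CL(1+\omega)^p\exp\Big(\frac\omega{100}+\frac\omega{25}-\frac{2\omega}{25}\Big)\le CLe^{-\omega/50}.
\]
Since $\im z_\pm=O(\ep)$, equation (\ref{bessel}) also gives $|\gamma_ke^{ik\cdot z_\pm}|\le Ce^{-\omega/50}$. Thus $d_k\le CLe^{-\omega/50}$. Take a weighted geometric mean of this bound and (\ref{low}), with a small weight on the latter. We get $d_k\le Ch^\vartheta e^{-\omega/100}$ for some $\vartheta>0$.

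For $\omega\ge\delta/h$ a rough estimate in the original variables suffices. Let $Q=q^2-q^3$, $Q_+=\max(Q,0)$ and $\lambda_0^2=|Q|+\ep_0$. At fixed $\im\vp$ with $|\im\vp|\le1/\omega$, put
\[
{\cal E}(t)=\int_{|\re\vp|\le2+\tau_1-t}\left(h^2|\partial_tU_k|^2+h^2|\nabla U_k|^2+\lambda_0^2|U_k|^2\right)d^n\re\vp .
\]
Since $|W+\lambda_0^2|\le2Q_++C\ep_0$, equation (\ref{eq}) gives
\[
\frac{{\cal E}_t}{\cal E}\le\frac{\sup|W+\lambda_0^2|}{h\lambda_0}+\frac{|Q_t|}{\lambda_0^2}
\le\frac{2\sqrt{Q_+}+C\sqrt{\ep_0}}h+\frac C{\ep_0}.
\]
At $q=\delta/5$ the exponential in (\ref{early}) is at most $Ce^{\delta/25h}$. The subsequent integral of $\sqrt{Q_+}$ is $\frac13-S_0(\delta/5)\le\frac13-\frac{2\delta}{25}$. The mean value inequality on balls of radius $1/\omega$ then gives, on $\cal R$,
\[
|U_k|\le C\omega^p\exp\Big[\frac1h\Big(\frac13-\frac\delta{25}+C'\sqrt{\ep_0}\Big)\Big],
\]
where $C'$ does not depend on $\ep_0$. As $\re S_+=\frac13+O(\ep)$, a small enough $\ep_0$ ensures $d_k\le C\omega^pe^{-c/h}$.

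We have proved that, for all $n\ge1$, all $k$ and all points of $\cal R$,
\begin{equation}
U_k=\gamma_k\left(e^{ik\cdot z_+}\Psi_++e^{ik\cdot z_-}\Psi_-\right)
+|\Psi_+|\;O\!\left(h^\vartheta e^{-c\omega}+(1+\omega)^pe^{-c/h}\right).
\label{modes}
\end{equation}
For $v=1$ this is the dominant term of the mode found in \cite{ic}. The exact solution $\Psi_{HH}\equiv U_{k=0}$ tends to $1$ as $a\to0$, which is the no-boundary condition in the form used in \cite{hp}. For this solution (\ref{modes}) establishes the two-saddle formula $\Psi_{HH}=\Psi_++\Psi_-+O(h^\vartheta)|\Psi_+|$, without any choice of a path integral contour.

\section{Transition to quasi-classicality}
\label{trans}

Let $n\ge2$, so that $1/\omega$ is integrable at $k=0$. The two-point function of (\ref{field}) is
\[
G(x,x')=\langle0|\hat\Psi(x)\hat\Psi^\dagger(x')|0\rangle
=\int_{\omega\le\omega_L}\frac{U_k(x)\bar U_k(x')}{2(2\pi)^n\omega}\,d^nk .
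\]
We insert (\ref{modes}). The first error term is integrable over all $k$. The second is exponentially small even after multiplication by a power of $\omega_L$. In the main term the integral can be extended to all $k$, at a relative cost $O(e^{-c\omega_L})$. Since $|\gamma_k|^2/2\omega=\pi/[4\sinh(\pi\omega/2)]$, we obtain
\begin{equation}
G(x,x')=\sum_{i,j=\pm}\Psi_i(x)\overline{\Psi_j(x')}\;K\big(z_i(x)-\overline{z_j(x')}\big)
+O(h^\vartheta)\,|\Psi_+(x)\Psi_+(x')| ,
\label{G}
\end{equation}
with $K$ given by (\ref{K}). The sum is exactly the covariance of (\ref{main}).

This sum is real, because complex conjugation only interchanges the labels $+$ and $-$. The opposite operator ordering gives $\bar G$, so the two orderings agree within the error in (\ref{G}). The correlator $\langle0|\hat\Psi\hat\Psi|0\rangle$ vanishes. Wick's theorem now gives our main result:

{\it Let $n\ge2$, and let $v$ satisfy (\ref{H}) with $\ep\le\ep_0$. Every vacuum correlation function of a fixed number of operators $\hat\Psi/|\Psi_+|$ and $\hat\Psi^\dagger/|\Psi_+|$, in any order, differs from the corresponding statistical average of $\Psi_{qc}/|\Psi_+|$ and its conjugate by $O(h^\vartheta)$, uniformly on $\cal R$.}

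Expanding $1/\sinh$ in exponentials and transforming term by term, we can also write
\begin{equation}
K(z)=\frac{\Gamma(\frac{n+1}2)}{2\pi^{(n-1)/2}}\sum_{j\ge0}\frac{b_j}{(b_j^2+z\cdot z)^{(n+1)/2}},\qquad b_j=\pi\big(j+\tfrac12\big).
\label{Ks}
\end{equation}
This function is analytic for $|\im z|<\pi/2$, so $\xi$ is analytic for $|\im z|<\pi/4$. Its law contains no trace of $V$, because it is fixed at $q\sim h$, where the curvature dominates the potential.

\section{The stochastic wavefunction and its density matrix}
\label{wave}

\subsection{The r.m.s. value}

Put $y=\im z_+$. At coincident points (\ref{G}) becomes
\begin{equation}
G(x,x)=K(0)\,\Psi_{HH}^2+2\,\big[K(2iy)-K(0)+O(h^\vartheta)\big]\,|\Psi_+|^2 .
\label{rms}
\end{equation}
By (\ref{K}), the ratio $K(2iy)/K(0)$ is an average of $\cosh(2k\cdot y)$, so it exceeds one unless $y=0$. For example, when $n=2$ equation (\ref{Ks}) gives $K(2iy)/K(0)=1+2|y|^2+O(|y|^4)$.

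Let us evaluate $S_+$ and $y$ to first order in $\ep$. Along a solution of (\ref{ode}), the changes of $v$ and $\nabla v$ are $O(\ep^2)$, and so is $\vp'\cdot\vp'$. Up to $O(\ep^2)$ we thus have $q=2\sigma-v\sigma^2$ and $\vp'=(3-\sigma)\nabla v/[6(2-\sigma)^2]$. Integration to $\sigma_+$ gives
\begin{equation}
S_+=\frac{1+i(vq-1)^{3/2}}{3v}+O(\ep^2),\qquad
y=\frac{\nabla v}6\Big(\arctan\sqrt{q-1}+\frac{\sqrt{q-1}}q\Big)+O(\ep^2),
\label{first}
\end{equation}
with $v=v(\vp)$. These expressions are the slow-roll no-boundary data familiar from \cite{lyons,hhh,jan,mald}, written in our units.

Equations (\ref{rms}) and (\ref{first}) answer the question of \cite{ic} for this class of potentials. The mean square always has the Hartle-Hawking exponent, $2\re S_+/h=2(1+O(\ep^2))/3V(\vp)$. However, the weight of each branch is multiplied by the position dependent factor $K(2iy)$, and the contrast of the interference fringes drops from $1$ to $K(0)/K(2iy)$. Proportionality to $\Psi_{HH}^2$ thus holds at leading order only where the south pole value is real.

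For a massive field, $V=m^2\vp\cdot\vp$, at a large field value $\vp_*$ we have
\[
|y|=\frac1{3|\vp_*|}\Big(\arctan\sqrt{q-1}+\frac{\sqrt{q-1}}q\Big)+O(|\vp_*|^{-2})\ne0 .
\]
The departure from proportionality therefore stays finite as $m\to0$.

\subsection{Density matrix}

As in \cite{ic}, we regard $G$ at fixed $q$ as a density matrix in $\vp$. We restrict it to $|\vp|\le1$ and normalise it to unit trace. For massless fields it is proportional to $K(\vp-\vp')$ and is mixed.

Now let $V=\Lambda/3+m^2\vp\cdot\vp$, with $\ep=3m^2/\Lambda\in(0,\ep_0]$ fixed and $h=\Lambda/3\to0$. Constants in this paragraph may depend on $\ep$. The solution with $z=0$ is exactly de Sitter space, so $z_\pm=O(|\vp|)$. The remainder of $S_+$ in (\ref{first}) is holomorphic and even in $\vp$, and it vanishes at $\vp=0$. Hence
\[
S_+(\vp)=S_+(0)-\tfrac13\ep\,\big(1-id+O(\ep)\big)|\vp|^2,\qquad d=\tfrac12(q+2)\sqrt{q-1},
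\]
and $|\Psi_+|^2$ concentrates on $|\vp|=O(h^{1/2})$. By Laplace's method, $|\int\Psi_+^2|/\int|\Psi_+|^2$ tends to $(1+d^2)^{-n/4}+O(\ep)<1$. The $L^2$ norms of $\Psi_{HH}$ and $\Psi_+$ are therefore comparable. Equation (\ref{modes}) then gives
\[
\|U_k-\gamma_k\Psi_{HH}\|\le C\left[(h^\vartheta+h^{1/2})e^{-c\omega}+(1+\omega)^pe^{-c/h}\right]\|\Psi_{HH}\| .
\]
Integrating over $k$, we conclude that the density matrix differs from the projector on $\Psi_{HH}$ by an operator whose trace norm tends to zero. The reason is that the wavefunction is concentrated on a scale far below the correlation length of $\xi$. All randomness reduces to the single overall factor $\xi(0)$.

Finally, let $n=1$, with any potential obeying (\ref{H}). Equation (\ref{modes}) still holds. With an infrared cutoff $\omega\ge\omega_{min}$, so does (\ref{G}), with the error multiplied by $K(0)$. As $\omega_{min}\to0$,
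\[
K(0)=\frac1{2\pi}\ln\frac1{\omega_{min}}+O(1),\qquad K(z)-K(0)\to-\frac14\ln\cosh z .
\]
Here we used $\int_0^\infty\sin(\omega z)\,d\omega/\sinh(\pi\omega/2)=\tanh z$. The infrared divergence noted in \cite{ic} thus multiplies the pure Hartle-Hawking state:
\[
\frac{G(x,x')}{K(0)}=\Psi_{HH}(x)\Psi_{HH}(x')+O\Big(h^\vartheta+\frac1{|\ln\omega_{min}|}\Big)|\Psi_+(x)\Psi_+(x')| .
\]

\section{Conclusions and Discussion}
\label{conc}

We have determined the semiclassical statistics of the third-quantized wavefunction for all potentials obeying (\ref{H}) with small $\ep$, without separating variables. The $in$-vacuum selects the two Hartle-Hawking saddles and attaches to each a universal random analytic function of its south pole value. In the model of \cite{ic} the two south poles coincide, which explains the exact proportionality found there. Rolling fields separate them and partly destroy the interference between the branches. At the minimum of a massive potential, on the other hand, the state becomes pure.

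Our results have definite limits. They concern minisuperspace with one factor ordering. The range $q\le q_1$ of scale factors is arbitrary but fixed, and $\ep_0$ depends on it. We have not optimised $\ep_0$ or $\vartheta$. In particular, we make no statement about the end of inflation, or about the exponentially large scale factors discussed in \cite{ic}.

Equation (\ref{Ks}) suggests a further question. The factor $K(2iy)$ diverges as $|y|\to\pi/4$. For potentials steep enough to reach this value, we expect the low frequency modes to lose their dominance, so that even the Hartle-Hawking exponent may change. That regime lies outside our assumptions, and the expectation remains a conjecture.

\end{document}
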